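\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ro}{\mathbb R}
\newcommand{\no}{\mathbb N}
\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\zz}[1]{\mathbb Z^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\cS}{\mathscr S}
\newcommand{\wt}{\widetilde}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\charac}{\operatorname{char}}
\newcommand{\conesupp}{\operatorname{conesupp}}

\title{The Gabor wave front set by phase space translation}
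\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the results of Rodino and Wahlberg that the Gabor wave front set $WF_G(u)$ equals H\"ormander's global wave front set, and that
\[
WF_G(a^w(x,D)u)\subseteq WF_G(u)\cap\conesupp(a),\quad u\in\cS'(\rr d),\quad a\in S_{0,0}^0 .
\]
We describe $WF_G(u)$ by the decay in $\cS'$ of the phase space translates of $u$. Both results then follow from the translation covariance of the Weyl quantization and its continuity on $\cS$. The proof needs no symbolic calculus, parametrix, almost diagonalization or modulation spaces.
\end{abstract}

\maketitle

\section{Introduction}

Wave front sets that are conic in all the phase space variables record the directions in which a tempered distribution fails to be a Schwartz function. They serve in the study of Schr\"odinger equations and have many variants, see for example \cite{BJO,CNR,Nakamura,RW2,RW3} and the survey \cite{RT}. The prototype is H\"ormander's \emph{global wave front set} $WF(u)$, defined in \cite{Hormander1} by means of pseudodifferential operators with Shubin symbols.

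Rodino and Wahlberg \cite{RW1} found a description of it by Gabor frames. Set $\Pi(z)f(y)=e^{i\eabs{y,\xi}}f(y-x)$ for $z=(x,\xi)\in\rr{2d}$. Suppose that $\fy\in\cS(\rr d)$ and $\Lam=\alpha\zz d\times\beta\zz d$ are such that $\{\Pi(\lam)\fy\}_{\lam\in\Lam}$ is a frame for $L^2(\rr d)$. A point $z_0\neq0$ lies outside the \emph{Gabor wave front set} $WF_G(u)$ of $u\in\cS'(\rr d)$ if it belongs to an open cone $\Gamma\subseteq\rr{2d}\setminus\{0\}$ such that
\begin{equation}\label{defWFG}
\sup_{\lam\in\Lam\cap\Gamma}\eabs{\lam}^N|(u,\Pi(\lam)\fy)|<\infty\quad\forall N\geq0 .
\end{equation}
The same condition with $\rr{2d}$ in place of $\Lam$, and with any $\fy\in\cS(\rr d)\setminus\{0\}$, defines a set $WF'(u)$. The main results of \cite{RW1}, Corollary~4.3 and Theorem~5.1 there, state that for every $u\in\cS'(\rr d)$
\begin{gather}
WF_G(u)=WF'(u)=WF(u),\label{main1}\\
WF_G(a^wu)\subseteq WF_G(u)\cap\conesupp(a),\quad a\in S_{0,0}^0 .\label{main2}
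\end{gather}
Here $a^w=a^w(x,D)$ is the Weyl quantization of $a$. For a Gaussian window the equality $WF'(u)=WF(u)$ is due to H\"ormander \cite[Proposition~6.8]{Hormander1}.

Our purpose is a simpler proof of \eqref{main1} and \eqref{main2}. Condition \eqref{defWFG} tests the translate $u_z=\Pi(z)^{-1}u$ against a single window. We keep the whole distribution $u_z$ instead, and require that it tend to zero rapidly in $\cS'$ as $z\to\infty$ in a cone. The advantage is the exact formula
\begin{equation}\label{key}
(a^wu)_z=a_z^w\,u_z,\qquad a_z=a(z+\cdot),
\end{equation}
in which the growth orders in $z$ of the two factors add. It remains to observe that, in suitable symbol spaces,
\begin{align*}
a_z&=O(1)&&\text{if } a\in S_{0,0}^0,\\
a_z&=O(\eabs z^{-N})&&\text{for all $N$, away from }\conesupp(a),\\
a_z-a(z)&=O(\eabs z^{m-1})&&\text{if $a$ is a Shubin symbol of order $m$.}
\end{align*}
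The first two lines give \eqref{main2}, and hence $WF(u)\subseteq WF_G(u)$. The third gives the opposite inclusion by an induction on the order of $u_z$, which takes the place of a parametrix.

The ingredients have precedents. Conjugation of operators by $\Pi(z)$ underlies the characterizations of $S_{0,0}^0$ by Beals and Cordes \cite{Beals,Cordes}. Freezing a symbol at the center of a wave packet goes back to C\'ordoba and Fefferman \cite{CF}. The fact that $a^w$ maps wave packets to functions with the same localization is the basis of \cite{Grochenig2}. Estimates uniform over bounded sets of test functions are familiar from the grand maximal function \cite{FS}, and Pilipovi\'c and Prangoski \cite[Theorem~1.1]{PP} describe the classical wave front set by estimates uniform in the window. Gabor frames are used in \cite{KSV} to study the asymptotics of ordinary translates of distributions. To our knowledge these ideas have not been combined before to prove \eqref{main1} and \eqref{main2}.

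Section~\ref{prelim} contains the definitions and three known facts, which we prove so that the whole argument is on view. In Section~\ref{translates} we characterize $WF_G(u)$ and $WF'(u)$ by translates. The inclusion \eqref{main2} is proved in Section~\ref{inclusion}, and the proof of \eqref{main1} is completed in Section~\ref{equality}. Section~\ref{comparison} compares the argument with the earlier ones.

\section{Preliminaries}\label{prelim}

We write $\eabs z=(1+|z|^2)^{1/2}$, and $f\lesssim g$ if $f\leq Cg$ for a constant $C$. Peetre's inequality reads $\eabs{z+\zeta}^s\lesssim\eabs z^s\eabs\zeta^{|s|}$ for $s\in\ro$. An \emph{open cone} is an open subset of $\rr{2d}\setminus\{0\}$ that is invariant under positive dilations. A function $f$ \emph{decays rapidly} in a set $E$ if $|f(z)|\lesssim\eabs z^{-N}$, $z\in E$, for each $N\geq0$. The letters $\kappa,\nu$ denote multiindices.

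On $\cS=\cS(\rr d)$ we use the norms
\[
\|\psi\|_n=\max_{|\kappa|\leq n}\,\sup_{y\in\rr d}\eabs y^n|\partial^\kappa\psi(y)|,\quad n\in\no .
\]
The pairing $(u,\psi)$ of $\cS'$ with $\cS$ extends the inner product of $L^2$. A set $B\subseteq\cS$ is bounded if each $\|\cdot\|_n$ is bounded on it. A set $U\subseteq\cS'$ is bounded if $\sup_{v\in U,\,\psi\in B}|(v,\psi)|<\infty$ for every bounded $B\subseteq\cS$.

The operators $\Pi(z)$ are unitary, and $\Pi(z)\Pi(\zeta)$ equals $\Pi(z+\zeta)$ up to a factor of modulus one. The short-time Fourier transform (STFT) is $V_\psi u(z)=(u,\Pi(z)\psi)$. For $\psi,g\in\cS$, Leibniz' rule, Peetre's inequality and integration by parts give
\begin{align}
\|\Pi(z)\psi\|_n&\lesssim\eabs z^{2n}\|\psi\|_n,&& n\in\no,\label{growth}\\
|V_g\psi(z)|&\lesssim\eabs z^{-L}\|g\|_{L+d+1}\|\psi\|_{L+d+1},&& L\in\no.\label{decay}
\end{align}
For $\fy\in\cS\setminus\{0\}$ we have the inversion formula \cite[Section~3.2]{Grochenig1}
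\begin{equation}\label{inversion}
f=(2\pi)^{-d}\|\fy\|_{L^2}^{-2}\int_{\rr{2d}}(f,\Pi(\lam)\fy)\,\Pi(\lam)\fy\,d\lam,\quad f\in\cS .
\end{equation}

The system $\{\Pi(\lam)\fy\}_{\lam\in\Lam}$ is a frame if $\sum_{\lam\in\Lam}|V_\fy f(\lam)|^2$ lies between two positive multiples of $\|f\|_{L^2}^2$ for all $f\in L^2$. The discrete counterpart of \eqref{inversion} is Janssen's theorem \cite{Janssen}. We deduce it from the standard principle that an invertible operator which depends smoothly on a parameter has a smooth inverse, cf.\ \cite{Beals,Cordes}.

\begin{prop}\label{dual}
If $\fy\in\cS$ and $\{\Pi(\lam)\fy\}_{\lam\in\Lam}$ is a frame, then there exists $\wt\fy\in\cS$ such that
\begin{equation}\label{expansion}
f=\sum_{\lam\in\Lam}(f,\Pi(\lam)\wt\fy)\,\Pi(\lam)\fy,\quad f\in L^2 .
\end{equation}
\end{prop}

\begin{proof}
For $\psi\in\cS$ and a finite sequence $c$ let $R_\psi c=\sum_{\lam\in\Lam}c_\lam\Pi(\lam)\psi$. Then
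\[
\|R_\psi c\|_{L^2}^2\leq\sum_{\lam,\mu\in\Lam}|c_\lam|\,|c_\mu|\,|V_\psi\psi(\mu-\lam)|
\leq\|c\|_{\ell^2}^2\sum_{\lam\in\Lam}|V_\psi\psi(\lam)| .
\]
By \eqref{decay}, $\psi\mapsto R_\psi$ is thus a continuous linear map from $\cS$ to the bounded operators $\ell^2(\Lam)\to L^2$. Put
\[
S_\psi=R_\psi R_\psi^*=\sum_{\lam\in\Lam}(\,\cdot\,,\Pi(\lam)\psi)\,\Pi(\lam)\psi .
\]
The frame condition makes $S=S_\fy$ positive and invertible. Let $\wt\fy=S^{-1}\fy$. Factors of modulus one cancel in $S_\psi$, so
\[
S_{\Pi(\zeta)\fy}=\Pi(\zeta)\,S\,\Pi(\zeta)^{-1},\quad\zeta\in\rr{2d}.
\]
For $\zeta\in\Lam$ the left hand side equals $S$. Hence $S^{-1}\Pi(\lam)\fy=\Pi(\lam)\wt\fy$ for $\lam\in\Lam$, and $f=SS^{-1}f$ is \eqref{expansion}.

The map $\zeta\mapsto\Pi(\zeta)\fy$ is $C^\infty$ with values in $\cS$. Therefore $S_{\Pi(\zeta)\fy}$ and its inverse are $C^\infty$ functions of $\zeta$ in the operator norm, and
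\[
\zeta\mapsto S_{\Pi(\zeta)\fy}^{-1}\,\Pi(\zeta)\fy=\Pi(\zeta)\wt\fy
\]
is $C^\infty$ with values in $L^2$. Its derivatives at $\zeta=0$, computed in $\cS'$, are $(iy)^\kappa(-\partial)^\nu\wt\fy$. All of these belong to $L^2$, so $\wt\fy\in\cS$ by Sobolev's embedding.
\end{proof}

If $f\in\cS$, then \eqref{growth} and \eqref{decay} show that \eqref{inversion} and \eqref{expansion} converge absolutely in each norm $\|\cdot\|_n$. We may therefore apply a tempered distribution under the integral and the sum.

\begin{defn}
For $k\geq0$, $P^k$ is the space of all $a\in C^\infty(\rr{2d})$ such that $|\partial^\kappa a(z)|\leq C_\kappa\eabs z^k$ for every $\kappa$. A subset of $P^k$ is bounded if its elements admit common constants $C_\kappa$. For $m\in\ro$, the Shubin class $G^m$ is defined by the estimates $|\partial^\kappa a(z)|\leq C_\kappa\eabs z^{m-|\kappa|}$.
\end{defn}

Thus $S_{0,0}^0=P^0$ and $G^m\subseteq P^{|m|}$. For $a\in P^k$ and $\psi\in\cS$ the Weyl quantization is given by the iterated integral
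\begin{equation}\label{weyl}
a^w\psi(x)=(2\pi)^{-d}\int_{\rr d}\Big(\int_{\rr d}e^{i\eabs{x-y,\xi}}a\Big(\frac{x+y}2,\xi\Big)\psi(y)\,dy\Big)d\xi .
\end{equation}
We have $1^w=I$, and as usual $a^w$ acts on $\cS'$ by $(a^wu,\psi)=(u,\overline a^{\,w}\psi)$. This definition rests on the classical continuity of $a^w$ on $\cS$ (cf.\ \cite{Hormander0}), which is the only estimate for pseudodifferential operators that we shall need.

\begin{prop}\label{continuity}
Let $a$ range over a bounded subset of $P^k$. If $\psi$ ranges over a bounded subset of $\cS$, then so does $a^w\psi$. The same holds with $\cS'$ in place of $\cS$.
\end{prop}

\begin{proof}
Integration by parts in $y$ bounds the inner integral in \eqref{weyl} by $C_L\eabs x^k\eabs\xi^{k-L}$ for every $L$, uniformly in $a$ and $\psi$. Hence $|a^w\psi(x)|\lesssim\eabs x^k$ uniformly. The same bound for the derivatives of the inner integral lets us differentiate under the integral sign and integrate by parts in $\xi$. This gives
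\[
\partial_j\,a^w\psi=a^w(\partial_j\psi)+(\partial_{x_j}a)^w\psi,\qquad
x_j\,a^w\psi=a^w(x_j\psi)+i(\partial_{\xi_j}a)^w\psi .
\]
So $x^\kappa\partial^\nu a^w\psi$ is a sum of a fixed number of terms $b^wg$, with $b$ bounded in $P^k$ and $g$ bounded in $\cS$. It follows that $|x^\kappa\partial^\nu a^w\psi(x)|\lesssim\eabs x^k$ uniformly. Since $k$ does not depend on $\kappa,\nu$, this proves the first claim. The second follows from the first and $(a^wv,\psi)=(v,\overline a^{\,w}\psi)$.
\end{proof}

We recall the remaining notions that occur in \eqref{main1} and \eqref{main2}. All three sets below are subsets of $\rr{2d}\setminus\{0\}$.

\begin{defn}\label{defWF}
Let $z_0\in\rr{2d}\setminus\{0\}$.
\begin{enumerate}
\item For $a\in P^k$, $z_0\notin\conesupp(a)$ if $\supp(a)\cap\Gamma$ is bounded for some open cone $\Gamma\ni z_0$.
\item For $a\in G^m$, $z_0\notin\charac(a)$ if there are an open cone $\Gamma\ni z_0$ and $\ep,A>0$ such that $|a(z)|\geq\ep\eabs z^m$ when $z\in\Gamma$ and $|z|\geq A$.
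\item For $u\in\cS'$, $z_0\notin WF(u)$ if there are $m\in\ro$ and $a\in G^m$ such that $a^wu\in\cS$ and $z_0\notin\charac(a)$.
\end{enumerate}
\end{defn}

The last preliminary is a pointwise form of the usual splitting argument for cones, cf.\ \cite[Lemma~8.1.1]{Hormander0} and \cite[Proposition~3.2]{RW1}.

\begin{prop}\label{cone}
For every open cone $\Gamma\ni z_0$ there is an open cone $\Gamma'\ni z_0$ with the following property. If $|f(z)|\lesssim\eabs z^M$ on $\rr{2d}$, where $M\geq0$, and $f$ decays rapidly in $\Gamma$, then for each $N\geq0$
\[
|f(z+\zeta)|\lesssim\eabs z^{-N}\eabs\zeta^{N+M},\quad z\in\Gamma',\quad\zeta\in\rr{2d}.
\]
\end{prop}

\begin{proof}
Take $\Gamma'=\{z:\dist(z,\rr{2d}\setminus\Gamma)>\ep|z|\}$, with $\ep>0$ so small that $z_0\in\Gamma'$. Let $z\in\Gamma'$. If $z+\zeta\in\Gamma$ then $|f(z+\zeta)|\lesssim\eabs{z+\zeta}^{-N}\lesssim\eabs z^{-N}\eabs\zeta^N$. Otherwise $|\zeta|>\ep|z|$, and $|f(z+\zeta)|\lesssim\eabs\zeta^M\lesssim\eabs z^{-N}\eabs\zeta^{N+M}$.
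\end{proof}

\section{Rapid decay of phase space translates}\label{translates}

In this section we replace \eqref{defWFG} by a condition that mentions neither a window nor a lattice. For $u\in\cS'$, $a\in P^k$ and $z\in\rr{2d}$ set
\[
u_z=\Pi(z)^{-1}u,\qquad a_z=a(z+\cdot),
\]
so that $(u_z,\psi)=V_\psi u(z)$. Let $E\subseteq\rr{2d}$, and let $(F_z)_{z\in E}$ be any family in $X=\cS'$ or $X=P^k$. We write $F_z=O(\eabs z^s)$ in $X$ on $E$ if the set $\{\eabs z^{-s}F_z:z\in E\}$ is bounded in $X$.

\begin{defn}
We call $u\in\cS'$ \emph{regular on} $E\subseteq\rr{2d}$ if $u_z=O(\eabs z^{-N})$ in $\cS'$ on $E$ for every $N\geq0$.
\end{defn}

In other words $V_\psi u$ decays rapidly in $E$, uniformly for $\psi$ in each bounded subset of $\cS$. By \eqref{growth}, for every $u\in\cS'$ there is $M\geq0$ such that
\begin{equation}\label{apriori}
u_z=O(\eabs z^M)\quad\text{in $\cS'$ on $\rr{2d}$.}
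\end{equation}
In particular $u$ is regular on every bounded set. Clearly regularity passes to subsets and to finite unions.

\begin{prop}\label{schwartz}
A distribution $u\in\cS'$ is regular on $\rr{2d}$ if and only if $u\in\cS$.
\end{prop}

\begin{proof}
If $u\in\cS$, apply \eqref{decay}. Conversely, let $u$ be regular on $\rr{2d}$ and let $\psi\in C_c^\infty(\rr d)$ be real and equal to one near the origin. Then $V_\psi u(x,\cdot)$ is the Fourier transform of $\psi(\cdot-x)u$, which agrees with $u$ near $x$. By Fourier inversion $u$ is smooth, and for all $\kappa$ and $N$
\[
|\partial^\kappa u(x)|\leq\int_{\rr d}|\xi^\kappa\,V_\psi u(x,\xi)|\,d\xi\lesssim\eabs x^{-N}.\qedhere
\]
\end{proof}

\begin{thm}\label{characterization}
For $u\in\cS'$ and $z_0\neq0$ the following are equivalent:
\begin{enumerate}
\item $z_0\notin WF_G(u)$;
\item $z_0\notin WF'(u)$;
\item $u$ is regular on an open cone containing $z_0$.
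\end{enumerate}
In particular $WF_G(u)=WF'(u)$, for all admissible windows and lattices.
\end{thm}

\begin{proof}
Condition (3) implies (1) and (2), since $V_\fy u(z)=(u_z,\fy)$.

Assume \eqref{defWFG} with $z_0\in\Gamma$. Let $f=V_\fy u$ on $\Lam$ and $f=0$ elsewhere. By \eqref{apriori}, Proposition~\ref{cone} applies to $f$ and provides a cone $\Gamma'$. Expand $\Pi(z)\psi$ by \eqref{expansion} and apply $u$. For $z\in\Gamma'$ and $\psi$ in a bounded subset of $\cS$ we obtain, using \eqref{decay},
\[
|(u_z,\psi)|\leq\sum_{\lam\in\Lam}|V_{\wt\fy}\psi(\lam-z)|\,|f(\lam)|
\lesssim\eabs z^{-N}\sum_{\lam\in\Lam}\eabs{\lam-z}^{N+M-L}.
\]
For $L>N+M+2d$ the last sum is bounded in $z$. Thus $u$ is regular on $\Gamma'$, and (1) implies (3).

If (2) holds, take $f=V_\fy u$ and use \eqref{inversion} instead of \eqref{expansion}. The same estimate, with $\wt\fy$ replaced by a multiple of $\fy$ and the sums by integrals, gives (3).
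\end{proof}

\begin{example}
If $u=\delta_0$ and $z=(x,\xi)$ then $u_z=\delta_{-x}$. This tends to zero rapidly in $\cS'$ in each cone $|\xi|<C|x|$, and is constant on $x=0$. So $WF_G(\delta_0)=\{0\}\times(\rr d\setminus\{0\})$, as in \cite[Section~6]{RW1}.
\end{example}

Next we let operators act. Translating the variables $(y,\xi)$ by $z$ in \eqref{weyl} gives $a^w\Pi(z)=\Pi(z)a_z^w$ on $\cS$. Applied to $\overline a$, this yields
\[
((a^wu)_z,\psi)=(u,\overline a^{\,w}\Pi(z)\psi)=(u_z,\overline{a}_z^{\,w}\psi),
\]
which is formula \eqref{key} for $a\in P^k$ and $u\in\cS'$. We shall combine it with the following restatement of Proposition~\ref{continuity}.

\begin{cor}\label{add}
Let $(b_z)$ and $(v_z)$ be families such that $b_z=O(\eabs z^t)$ in $P^k$ and $v_z=O(\eabs z^s)$ in $\cS'$ on $E$. Then $b_z^wv_z=O(\eabs z^{s+t})$ in $\cS'$ on $E$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{continuity} to $\eabs z^{-t}b_z$ and $\eabs z^{-s}v_z$, $z\in E$.
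\end{proof}

The exponent $s+t$ does not involve $k$. This is why polynomial losses in the variable $\zeta$ are harmless in the next two sections.

\section{Microlocality for symbols in $S_{0,0}^0$}\label{inclusion}

The inclusion \eqref{main2} is the case $k=0$ of the following result.

\begin{thm}\label{thminclusion}
If $k\geq0$, $a\in P^k$ and $u\in\cS'$ then
\[
WF_G(a^wu)\subseteq WF_G(u)\cap\conesupp(a).
\]
\end{thm}

\begin{proof}
By Peetre's inequality $a_z=O(\eabs z^k)$ in $P^k$ on $\rr{2d}$. Hence \eqref{key} and Corollary~\ref{add} show that $a^wu$ is regular on every set on which $u$ is regular. By Theorem~\ref{characterization} this gives $WF_G(a^wu)\subseteq WF_G(u)$.

Let $0\neq z_0\notin\conesupp(a)$. Then all derivatives of $a$ decay rapidly in one open cone $\Gamma\ni z_0$. Proposition~\ref{cone}, applied to each of them, says that
\[
a_z=O(\eabs z^{-N})\quad\text{in $P^{N+k}$ on $\Gamma'$,}\qquad N\geq0 .
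\]
Now \eqref{key}, \eqref{apriori} and Corollary~\ref{add} give $(a^wu)_z=O(\eabs z^{M-N})$ in $\cS'$ on $\Gamma'$ for every $N$. Thus $z_0\notin WF_G(a^wu)$.
\end{proof}

\section{Equality of $WF_G(u)$ and $WF(u)$}\label{equality}

To show that $WF_G(u)\subseteq WF(u)$ one has to recover $u$ from $a^wu$ where $a$ is elliptic. In \cite[Proposition~2.7]{RW1} this is done by modifying $a$ to a globally elliptic symbol and taking a parametrix. We divide by the number $a(z)$ instead.

\begin{prop}\label{elliptic}
Let $a\in G^m$ satisfy $|a(z)|\geq\ep\eabs z^m$ on a set $E\subseteq\rr{2d}$, where $\ep>0$. If $u\in\cS'$ and $a^wu$ is regular on $E$, then $u$ is regular on $E$.
\end{prop}

\begin{proof}
For $\kappa\neq0$ we have
\[
|\partial^\kappa a(z+\zeta)|\lesssim\eabs{z+\zeta}^{m-1}\lesssim\eabs z^{m-1}\eabs\zeta^{|m-1|},
\]
and consequently $|a(z)-a(z+\zeta)|\lesssim\eabs z^{m-1}\eabs\zeta^{|m-1|+1}$ by the mean value theorem. This means that $a(z)-a_z=O(\eabs z^{m-1})$ in $P^{|m-1|+1}$ on $\rr{2d}$. By \eqref{key},
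\[
a(z)\,u_z=(a^wu)_z+\big(a(z)-a_z\big)^wu_z .
\]
Suppose $u_z=O(\eabs z^s)$ in $\cS'$ on $E$. By the hypothesis and Corollary~\ref{add} the right hand side is $O(\eabs z^{s+m-1})$ on $E$. Division by $a(z)$ gives $u_z=O(\eabs z^{s-1})$ on the same set $E$. Start from \eqref{apriori} and iterate.
\end{proof}

\begin{thm}\label{thmequality}
If $u\in\cS'$ then $WF_G(u)=WF(u)$.
\end{thm}

\begin{proof}
Let $0\neq z_0\notin WF(u)$, and take $a$, $\Gamma$ and $A$ as in Definition~\ref{defWF}. By Propositions~\ref{schwartz} and~\ref{elliptic}, $u$ is regular on $\{z\in\Gamma:|z|\geq A\}$. The rest of $\Gamma$ is bounded, so $u$ is regular on $\Gamma$ and $z_0\notin WF_G(u)$.

Conversely, let $0\neq z_0\notin WF_G(u)$. Then some open cone $\Gamma\ni z_0$ is disjoint from $WF_G(u)$. Choose a smooth function on the unit sphere that is supported in $\Gamma$ and equals one near $z_0/|z_0|$. Extend it to $a\in C^\infty(\rr{2d})$, homogeneous of degree zero for $|z|\geq1$. Then $a\in G^0$, $z_0\notin\charac(a)$ and $\conesupp(a)\subseteq\Gamma$, so $WF_G(a^wu)=\emptyset$ by Theorem~\ref{thminclusion}. By Theorem~\ref{characterization} and the compactness of the sphere, finitely many cones on which $a^wu$ is regular cover $\rr{2d}\setminus\{0\}$. Hence $a^wu$ is regular on $\rr{2d}$, and $a^wu\in\cS$ by Proposition~\ref{schwartz}. Thus $z_0\notin WF(u)$.
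\end{proof}

Theorems~\ref{characterization} and~\ref{thmequality} together are \eqref{main1}. Proposition~\ref{elliptic} and Theorem~\ref{characterization} also give the microelliptic inclusion of \cite[Proposition~2.9]{RW1} directly.

\begin{cor}
If $a\in G^m$ and $u\in\cS'$ then
\[
WF_G(u)\subseteq WF_G(a^wu)\cup\charac(a).
\]
\end{cor}

\section{Comparison with earlier proofs}\label{comparison}

The proof in \cite{RW1} uses a different tool for each of five inclusions.

\begin{enumerate}
\item For $WF_G(a^wu)\subseteq WF_G(u)$ it writes $S_{0,0}^0$ as an intersection of weighted Sj\"ostrand classes and quotes the almost diagonalization theorem of \cite{Grochenig2}.
\item For $WF_G(a^wu)\subseteq\conesupp(a)$ it estimates the phase space kernel of a Kohn--Nirenberg operator, and then controls the change to the Weyl quantization in a cone.
\item For $WF'(u)\subseteq WF(u)$ it uses the asymptotic expansion of the Weyl product, Shubin's parametrix theorem, and (2).
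\item For $WF(u)\subseteq WF'(u)$ it uses a localization operator and its Weyl symbol.
\item For $WF'(u)\subseteq WF_G(u)$ it quotes Janssen's theorem and the theory of Gabor expansions in modulation spaces.
\end{enumerate}

In the present proof (1), (2) and (3) are three applications of Corollary~\ref{add}, and (4) is a consequence of (1) and (2). Step (5) keeps the frame expansion of \cite{RW1}, but only Schwartz functions are expanded, and the regularity of the dual window is proved in Proposition~\ref{dual}.

The later treatments known to us keep the two main devices of \cite{RW1}, namely the Gabor matrix and the parametrix. The survey \cite{RT} refers to \cite{RW1} for the proofs. The shortest route to (1) that we know of expresses the matrix $(a^w\Pi(\zeta)\fy,\Pi(z)\fy)$ as an STFT of $a$ whose window is the Wigner distribution of $\fy$, as in \cite{Grochenig2}. One estimates this STFT and then a convolution in a cone, cf.\ \cite[Section~5]{RW2}. Theorem~\ref{thminclusion} needs none of these steps. It uses the continuity of $a^w$ on $\cS$, which is needed anyway to define $a^wu$, and Theorem~\ref{characterization}, whose one convolution estimate is needed anyway to change the window. For ellipticity, Schulz and Wahlberg \cite{SW} construct a microlocal parametrix by recursion and asymptotic summation. Proposition~\ref{elliptic} uses only the mean value theorem and Corollary~\ref{add}. It involves no composition of symbols, no cutoff, and no shrinking of cones.

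\end{document}
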